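# Optimal heating time near exact Floquet flat bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-rate drives can make the Floquet operator of an interacting system exactly trivial, and numerics on short chains suggest that heating stays weak near such flat bands. We prove this for every finite-range drive, at any frequency and uniformly in system size, and we determine the optimal heating time. For a drive of local strength $J$ and period $T$ in $d$ dimensions, perturbed with strength $\epsilon$, the controlling parameter is $g=\epsilon T(1+JT)^d$. Outside the high-frequency regime, the worst-case heating time is $\exp[\Theta(1/g)]$ cycles for $d\ge2$. For chains it is longer than any exponential: at fixed $T$ it is $\exp[\Theta(\epsilon^{-1}\ln\ln\epsilon^{-1})]$. Drives perturbed only by single-site fields attain these scalings. For the two-rate driven Rydberg chain, we show that a local observable avoids its infinite-temperature value for at least this long, at all but a discrete set of frequencies.

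---

A generic interacting system under a periodic drive absorbs energy until it is locally at infinite temperature, in accordance with the Floquet eigenstate thermalization hypothesis [1]. This process is provably slow when the drive is fast, $JT\ll1$ [2,3]. Similar theorems allow a strong part of the Hamiltonian that is a sum of on-site or commuting terms [3–5].

Banerjee, Choudhury and Sengupta found a mechanism that needs neither assumption [6]. Their two-rate protocols reverse the Hamiltonian about suitable instants, so the evolution over one period is the identity for any operators and any frequency. Close to this flat band they observed suppressed heating in Rydberg chains of up to 26 sites. They also noted that the Floquet spectrum is expected to fill the whole zone once the chain is long enough. Later work treated random and quasiperiodic drives [7], time crystals [8], and the melting of the flat band in Rydberg chains [9]. To our knowledge, no size-independent heating time has been established for these protocols.

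In this work, we prove such a bound and show that its exponent is optimal, up to a constant factor, jointly in the perturbation strength and the period. The closest available tools are the iteration of Ref. [3] and Lieb-Robinson bounds with exponential-in-volume tails [10]. Combining them is a natural route to an exponential bound at fixed $T$. The sharp dependence on $T$, the doubly logarithmic enhancement in one dimension, and the matching examples require the further arguments given here. The proofs are in the Supplementary Materials.

*Heating Near a Flat Band*: We set $\hbar=1$ and consider $N=L^d$ spins on a periodic cubic lattice, with

$$H(t)=H_0(t)+V(t),\qquad H_0=\sum_X h_X,\qquad V=\sum_X V_X .$$

All terms are $T$-periodic, piecewise continuous, and supported on sets $X$ of diameter at most $R$. At every site $x$ and every time,

$$\sum_{X\ni x}\|h_X\|\le J,\qquad \sum_{X\ni x}\|V_X\|\le\epsilon .$$

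Let $U_0(t)$ and $U(t)$ be the evolutions under $H_0$ and $H$. Our only further assumption is the flat-band condition $U_0(T)\propto I$. It holds for all the protocols of Ref. [6].

The natural energy near the flat band is the perturbation averaged along the micromotion. We also use its directly measurable counterpart in cycle $n$:

$$\bar V=\frac1T\int_0^T U_0^\dagger(t)V(t)U_0(t)\,dt,\qquad e_n=\frac1{\epsilon TN}\int_{nT}^{(n+1)T}\langle\psi(t)|V(t)|\psi(t)\rangle\,dt .$$

The results involve three dimensionless quantities:

$$\ell=1+JT,\qquad g=\epsilon T\ell^d,\qquad \Phi=\begin{cases}1,& d\ge2,\\ \ell\,\ln\!\big(1+\ell^{-1}\ln g^{-1}\big),& d=1.\end{cases}\tag{1}$$

Throughout, $c$ and $C$ denote positive constants that depend only on $d$ and $R$ and may change from line to line.

**Theorem 1.** *Let $g\le c$ and $L\ge C\ell$. There is a static quasi-local Hamiltonian $K$ such that*

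$$\|K-\bar V\|\le C\sqrt g\,\epsilon N,\qquad \|[K,U(T)]\|\le C\epsilon N\,e^{-c\Phi/g}.\tag{2}$$

*For every initial state and every $n$,*

$$|e_n-e_0|\le C\big(\sqrt g+n\,e^{-c\Phi/g}\big).\tag{3}$$

No smallness of $JT$ is required. With $\Phi$ replaced by 1, the theorem also holds in every dimension for perturbations of arbitrary range with $\sum_{X\ni x}e^{|X|}\|V_X\|\le\epsilon$. This class includes van der Waals tails.

**Theorem 2.** *There are constants $c',C'>0$, depending only on $d$, with the following property. Let $JT\ge C'$ and $g\le c'$, and let $L$ be sufficiently large. Then there are a flat-band drive of qubits with $R=2$, a perturbation $V=\sum_xv_x(t)\sigma^z_x$ with $|v_x|\le\epsilon$, and a product initial state, such that*

$$|e_n-e_0|\ge c'\quad\text{for some } n\le e^{C'\Phi/g}.$$

Let $n_*$ be the earliest cycle at which $|e_n-e_0|$ can reach $c'$, over all large systems with given $J,T,\epsilon$ and fixed $R\ge2$. For $JT\ge C'$ and small $g$, the two theorems give

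$$\boxed{\ \ln n_*=\Theta(\Phi/g).\ }\tag{4}$$

Thus guaranteeing a fixed number of cycles at low frequency requires $\epsilon\propto T^{-(d+1)}$.

A heuristic picture explains Eq. (4). Within one cycle, the drive spreads each term of $V$ over a cell of $\ell^d$ sites. Exciting a cell can therefore cost an energy $\epsilon\ell^d$, and absorbing one drive quantum $2\pi/T$ requires about $1/g$ cells to act together. For $d\ge2$ each cell costs a constant factor in amplitude.

In a chain, the geometry makes each cell more costly. For fast drives this produces a factor $\ln\omega$ in the exponent, where $\omega$ is the frequency [11]. Near a flat band, however, the tails of the micromotion couple cells a distance $r$ apart with amplitude about $r^{-r\ell}$. The logarithmic cost per cell becomes $r^{-1}\ln g^{-1}+\ell\ln r$, and optimizing over $r$ gives $\Phi$.

*Specific Model*: We now take the Rydberg chain of Ref. [6],

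$$H_R=\lambda_1(t)\sum_j\sigma^z_j+[w_0+\lambda_2(t)]\sum_j\tilde\sigma^x_j ,$$

where $\tilde\sigma^x_j=P_{j-1}\sigma^x_jP_{j+1}$ and $P_j=(1-\sigma^z_j)/2$. We use its two protocols with frequency ratio 3. With $\Omega=2\pi/T$, these are

$$(\lambda_1,\lambda_2)=(\lambda_0\,{\rm sgn}\sin\Omega t,\ -w_1\,{\rm sgn}\sin3\Omega t)\quad\text{and}\quad(\lambda_0\cos\Omega t,\ w_1\cos3\Omega t).$$

Both have a flat band at $w_0=0$. Start from the all-down state, and let $M_n$ be the average of $\langle\tilde\sigma^x_j\rangle$ over cycle $n$. Its infinite-temperature value is zero, with or without the blockade constraint.

**Corollary.** *Fix $\lambda_0w_1\neq0$. For each protocol there is an entire function $M(T)$, independent of $w_0$, such that for small $w_0$*

$$\limsup_{L\to\infty}|M_n-M(T)|\le C_T|w_0|^{1/2}\quad\text{for all}\quad n\le\exp\!\Big[\frac{c_T}{|w_0|}\ln\ln\frac1{|w_0|}\Big].$$

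*The positive constants $c_T,C_T$ depend on $T,\lambda_0,w_1$. The function $M(T)$ vanishes only on a discrete set of periods.*

The suppression of heating is therefore not a finite-size effect, and it holds in the non-perturbative regime $\lambda_0\sim w_1\sim\Omega$. The plateau value tends to a nonzero limit as $w_0\to0$, while its guaranteed duration grows faster than $e^{a/|w_0|}$ for every $a$.

*Discussion*: Theorem 1 shows that heating can remain slow even when the many-body quasienergies cover the whole Floquet zone. It also applies when some power of $U_0(T)$ is trivial, after enlarging the period. This is the situation relevant to flat-band time crystals [8].

Two limitations should be noted. First, our constants are not optimized, so the bounds do not predict lifetimes at a specific offset such as $w_0/\lambda_0=0.1$. Second, Eq. (4) is a worst-case law. The examples of Theorem 2 are built from echoes as in Ref. [6], but they are inhomogeneous, use more than two operators, and have a pulsed perturbation tuned to a resonance. The Rydberg chain itself may heat more slowly.

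To conclude, every finite-range Floquet flat band has a prethermal neighborhood in the thermodynamic limit. Its guaranteed width is set by the spacetime volume of the light cone over one cycle, and its guaranteed lifetime is given by Eq. (4).

---

# Supplementary Materials

## I. Locality of the perturbation in the interaction picture

In this section we bound $A(s)=T\,U_0^\dagger(sT)V(sT)U_0(sT)$ for $0\le s\le1$. Let $\tilde U(s)$ be the evolution generated by $A(s)$. Then $U(sT)=U_0(sT)\tilde U(s)$, so $U(T)\propto\tilde U(1)$. We write $D_0=\int_0^1A\,ds=T\bar V$.

**Blocks.** We use the Lieb-Robinson bound in the following form [12]. Let $O$ be supported on $Y\subset Y'$ and evolved for a time at most $T$ under any subset of the terms of $H_0$. Discarding the terms not contained in $Y'$ changes the result by at most $|Y|\,\|O\|(evT/j)^j$. Here $v=2(R+1)^dJ$, and $j\ge vT$ is any integer with $jR\le{\rm dist}(Y,Y'^c)$.

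Put $k=\lceil C_0\ell\rceil$ and $p=2Rk$, where $C_0\ge2$ is large enough that $k\ge e^2vT$. We increase $C_0$ once more below. Divide the lattice into $N_B$ rectangular blocks with sides in $[p,2p)$. Then

$$gN_B\le\epsilon TN.\tag{S1}$$

Let $b^{(r)}$ be the union of the blocks within sup-distance $r$ of block $b$. Assign each term of $H_0$ and $V$ to one block that it meets, and call the resulting sums $h_b$ and $V_b$. For $O=h_b$ or $V_b$, let $O^{(r)}(t)$ be its evolution truncated to $b^{(r)}$. Taking $j=rk$ gives

$$\|O(t)-O^{(r)}(t)\|\le Cp^d(er)^{-rk}\|O\|,\qquad r\ge1.\tag{S2}$$

**Norms.** Following Ref. [3], for $B=\sum_SB_S$ with $B_S$ supported on a set $S$ of blocks, define

$$\|B\|_\mu=\max_b\sum_{S\ni b}e^{\mu|S|}\|B_S\|.$$

A supremum over time is understood. Note that $\|B\|\le N_B\|B\|_0$. The commutator of two overlapping terms is assigned to the union of their supports.

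A term on $S$ can overlap another term at any of $|S|$ blocks, and $|S|e^{-\delta|S|}\le1/(e\delta)$. Hence, for $0<\delta\le\mu$,

$$\|[B,F]\|_{\mu-\delta}\le\frac4{e\delta}\|B\|_\mu\|F\|_\mu.\tag{S3}$$

Apply this $j$ times with loss $\delta/j$ and use $j^j\le e^jj!$. For conjugation of $F$ by an evolution with generator $B$ over a time $t$, we obtain

$$\|\text{$j$th Dyson term}\|_{\mu-\delta}\le(4t\|B\|_\mu/\delta)^j\|F\|_\mu.\tag{S4}$$

An interval is a set of consecutive blocks on the ring, possibly the whole ring. In $d=1$ there is a better estimate when all supports are intervals, a property preserved by commutators. For $0<\delta\le\mu\le\kappa$,

$$\|[B,F]\|_{\mu-\delta}\le\Big[\frac{\|B\|_0}\delta+\Big(4+\frac1\kappa\Big)\|B\|_{2\kappa}\Big]\|F\|_\mu.\tag{S5}$$

To prove it, sum over overlapping pairs $B_{S'},F_S$ with $b\in S\cup S'$. There are three cases.

- If $S'\subset S$, the support does not grow. These pairs contribute at most $2\|B\|_0\|F\|_\mu/(e\delta)$.
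- If $S'\not\subset S$ and $b\in S$, then $S'$ contains one of the two end blocks of $S$. These pairs contribute at most $4\|B\|_\mu\|F\|_\mu$.
- If $b\in S'\setminus S$, the contribution is at most $2\sum_{S'\ni b}|S'|e^{\mu|S'|}\|B_{S'}\|\,\|F\|_\mu\le2\|B\|_{2\kappa}\|F\|_\mu/(e\kappa)$.

**Lemma 1.** *For small $g$ there is $\kappa\ge c\Phi\ge c$ such that*

$$\|A\|_{2\kappa}\le Cg^{3/4},\qquad\|[D_0,F]\|_{\mu-\delta}\le C\big(g/\delta+g^{3/4}\big)\|F\|_\mu\tag{S6}$$

*for $0<\delta\le\mu\le\kappa$. In $d=1$, the terms of $A$ are supported on intervals, and $F$ is assumed to have the same property.*

*Proof for $d=1$.* Write the evolved $V_b$ as $V_b^{(1)}+\sum_{r\ge1}(V_b^{(r+1)}-V_b^{(r)})$. The $r$th difference is supported on at most $2r+3$ blocks. By (S2) and $pe^{-k}\le C$, its norm is at most $C\epsilon\ell\,e^{-r}r^{-r\ell}$. Thus

$$\|A\|_\mu\le Cg\,e^{3\mu}\Big[1+\sum_{r\ge1}(2r+3)e^{-r}\,e^{2\mu r}r^{-r\ell}\Big].$$

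In particular, $\|A\|_0\le Cg$.

Set $y=1+\ell^{-1}\ln g^{-1}$ and $\mu=2\kappa=\Phi/20$. Using $\ln u\le u-1$ and then Bernoulli's inequality,

$$e^{2\mu r}r^{-r\ell}=e^{\ell r\ln(y^{1/10}/r)}\le e^{\ell(y^{1/10}-1)}\le g^{-1/10}.$$

Also $\ln(1+\ln g^{-1})\le\Phi\le\ln g^{-1}$, so $\Phi\ge c$ and $e^{3\mu}\le g^{-3/20}$. This gives the first bound in (S6). The second follows from (S5).

*Proof for $d\ge2$.* We factor $U_0$ into a finite-depth block circuit and a weak, strictly local evolution. The circuit is in the spirit of Ref. [12], but we keep the remainder exactly.

Color the blocks with $q=5^d$ colors so that the sets $b^{(1)}$ of equal color are disjoint. Let $U^{[j]}$ be generated by the $h_b$ of colors at most $j$, so that $U^{[0]}=I$ and $U^{[q]}=U_0$. For $b$ of color $j$, let $u_b(t)$ be the truncation to $b^{(1)}$ of $U^{[j-1]\dagger}h_bU^{[j-1]}$. Let $W_j$ be generated by the sum of these $u_b$. It is a tensor product over disjoint sets, so conjugation by it enlarges a support by at most two blocks in each direction.

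Define $Y_j=W_1\cdots W_j$ and $U^{[j]}=Y_j\Theta_j$. Differentiation shows that $\Theta_j$ has the generator

$$G_j=\sum_{i\le j}\ \sum_{b\text{ of color }i}Y_j^\dagger Y_{i-1}\big(Y_{i-1}^\dagger h_bY_{i-1}-u_b\big)Y_{i-1}^\dagger Y_j .$$

Each summand is supported in $b^{(2q+1)}$. If $\eta_j$ is the largest norm of a summand for $t\le T$, then $\|G_j\|_1\le C\eta_j$.

We have $\eta_1=0$. For $b$ of color $j+1$, the operator $O=Y_j^\dagger h_bY_j$ occupies at most $C$ blocks and has norm at most $CJp^d$. Therefore

$$\|U^{[j]\dagger}h_bU^{[j]}-O\|=\|\Theta_j^\dagger O\Theta_j-O\|\le CJTp^d\eta_j .$$

Together with (S2), this yields

$$\eta_{j+1}\le\max\{\eta_j,\ CJp^{2d}e^{-k}+CJTp^d\eta_j\}.$$

Since $JT\le p=2Rk$, we get $T\eta_q\le Ck^Ce^{-k}$, with constants independent of $C_0$. We can thus fix $C_0$ so that $T\|G_q\|_1\le1/(16z)$, where $z=(4q+1)^d$.

The operator $Y_q^\dagger V_XY_q$ is supported on the blocks within distance $2q$ of those meeting $X$. There are at most $z|X|$ of them. A given block is among them only if $X$ contains one of at most $z(2p)^d$ sites. Hence

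$$\|Y_q^\dagger VY_q\|_{1/z}\le z(2p)^d\max_x\sum_{X\ni x}e^{|X|}\|V_X\|\le C\epsilon\ell^d .$$

By (S4), conjugation by $\Theta_q$ at most doubles this bound when the index is lowered to $1/(2z)$. So $\|A\|_{2\kappa}\le Cg$ with $\kappa=1/(4z)$, and (S3) gives (S6). ∎

The second argument works in every dimension and uses only a bound on $\sum_{X\ni x}e^{|X|}\|V_X\|$. It therefore also covers the long-range extension stated after Theorem 1.

## II. The quasi-conserved Hamiltonian

We now prove Theorem 1. The iteration is that of Ref. [3], with equal losses per step as in Refs. [4,5]. The difference is that the leading commutator is controlled separately by (S6).

Start from $A_0=A$. Write $A_j(s)=D_j+F_j(s)$, where $D_j$ is the time average, and set $S_j(s)=\int_0^sF_j$. Multiply the evolution on the left by $e^{iS_j(s)}$. Since $S_j(0)=S_j(1)=0$, this leaves $\tilde U(1)$ unchanged. The new generator is $A_{j+1}=D_j+E_j$, where

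$$E_j=(e^{i\,{\rm ad}S_j}-1)D_j+\int_0^1\big(e^{i\,{\rm ad}S_j}-e^{iu\,{\rm ad}S_j}\big)F_j\,du .$$

In the first step we lower the index from $2\kappa$ to $\kappa$. By (S4) and (S6), $\|E_0\|_\kappa\le f/2$ with $f=Cg^{3/2}$.

In each later step we lower it by $\delta=C_1g$. Put $\mu_j=\kappa-(j-1)\delta$ and $f_j=\|F_j\|_{\mu_j}$. We claim that, for $1\le j\le j_*=\lfloor\kappa/2\delta\rfloor$,

$$f_j\le2^{1-j}f,\qquad\|D_j-D_0\|_{\mu_j}\le(1-2^{-j})f.\tag{S7}$$

This holds for $j=1$. Assume it for $j$, and note that $\|S_j\|_{\mu_j}\le f_j$ and $4f_j/\delta\le1/2$ for small $g$. Split $E_j$ into three parts:

- the commutator $i[S_j,D_0]$;
- the higher commutators of $S_j$ with $D_0$;
- the terms acting on $D_j-D_0$ or $F_j$.

Bounding the first by (S6) and the others by (S4) gives

$$\|E_j\|_{\mu_{j+1}}\le Cf_j\Big[\frac g\delta+g^{3/4}+\frac{f\,g^{3/4}}{\delta^2}+\frac f\delta\Big].$$

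The bracket is $1/C_1+O(g^{1/4})$. For large $C_1$ and small $g$, the right side is at most $f_j/4$. Now $D_{j+1}-D_j$ is the average of $E_j$, and $F_{j+1}$ is $E_j$ minus that average. This proves (S7) for $j+1$.

Let $K=D_{j_*}/T$. The operator $\tilde U(1)$ is generated by $D_{j_*}+F_{j_*}(s)$. Hence, by (S3) and (S7),

$$\|[D_{j_*},\tilde U(1)]\|\le N_B\|[F_{j_*},D_{j_*}]\|_0\le CgN_B\,e^{-c\Phi/g}.$$

Also $\|D_{j_*}-D_0\|\le CN_Bg^{3/2}$. With (S1), these two bounds give Eq. (2).

Finally, $\epsilon TNe_n$ is the expectation of $\int_0^1\tilde U^\dagger A\tilde U\,ds$ in $\psi(nT)$. This operator differs from $D_0$ by at most $N_B\sup_{s,s'}\|[A(s'),A(s)]\|_0\le CN_Bg^{3/2}$. Thus

$$\Big|e_n-\frac{\langle\psi(nT)|\bar V|\psi(nT)\rangle}{\epsilon N}\Big|\le C\sqrt g.\tag{S8}$$

Equations (2) and (S8) imply Eq. (3). ∎

## III. Drives that saturate the bound

In this section we prove Theorem 2. We first construct a circuit on $m$ qubits whose gates are within $O(1/m)$ of the identity but which resonantly excites nearly all the qubits. We then realize it near a flat band with $m=\Theta(1/g)$. Here $X,Y,Z$ are Pauli matrices, $\hat n=(1-Z)/2$, and $|\mathbf 0\rangle=|0\cdots0\rangle$.

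### A resonant circuit

Place the qubits on the vertices of a rooted tree. For an edge $e$, let $h_e$ be the number of vertices that it separates from the root, and let $w_e\in(0,1]$ be a weight. Put $\omega=2\pi/m$.

**Lemma 2.** *Fix $0<\eta\le1/100$ and let $m$ be sufficiently large. There is a circuit $\mathcal W$ consisting of:*

1. *the gate $e^{-i\omega\hat n_v}$ on every qubit;*
2. *two rounds of edge gates, in any prescribed order, with each gate on $e$ within $3\eta\omega w_e$ of the identity;*
3. *an $X$ rotation of the root by an angle at most $\eta\omega$.*

*There are also a product state $|b\rangle$ with $\sum_v\langle b|\hat n_v|b\rangle\ge(1-\eta^2)m$ and an integer $n$ such that*

$$\|\mathcal W^n|\mathbf 0\rangle+i|b\rangle\|\le C\eta^{m-1},\qquad\ln n\le C\Big[m\ln\eta^{-1}+\sum_e\ln(h_e/w_e)\Big].\tag{S9}$$

*Proof.* Set $\gamma_v=0$ at the root and $\gamma_v=\eta\min_{e\ni v}(w_e/h_e)$ elsewhere. Define

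$$|b_v(\alpha)\rangle=\gamma_ve^{i\alpha}|0\rangle+\sqrt{1-\gamma_v^2}\,|1\rangle,\qquad|b\rangle=\bigotimes_v|b_v(0)\rangle,\qquad\Delta=\prod_{v\ne\rm root}\gamma_v .$$

Then $\Delta\ge\eta^m\prod_e(w_e/h_e)^2$, and $\Delta\le\eta^{m-1}w_e$ for every edge $e$.

*Step 1: two exact eigenstates.* The gates $e^{-i\omega\hat n_v}$ shift every phase $\alpha_v$ by $\omega$. They also produce a total factor $e^{-im\omega}=1$. We use the first round of edge gates to carry these shifts to the root.

On an edge $e$ with parent $u$ and child $v$, consider the change

$$(\alpha_u,\alpha_v)\to(\alpha_u+\omega h_e,\ \alpha_v-\omega h_e).$$

It moves the two-qubit product state by at most $\omega h_e(\gamma_u+\gamma_v)\le2\eta\omega w_e$. It leaves the $|00\rangle$ component, of modulus at most $\eta^2$, unchanged. It is therefore implemented by an SU(2) rotation in a plane orthogonal to $|00\rangle$, within $3\eta\omega w_e$ of the identity.

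For the edge above $v$, $h_e$ equals one plus the sum of $h$ over the edges to the children of $v$. So the net shift vanishes at every vertex other than the root. The state of the root does not depend on its phase. The resulting circuit $\mathcal U_0$ therefore fixes both $|\mathbf 0\rangle$ and $|b\rangle$. These states are orthogonal, and we let $\Pi$ project onto their span.

*Step 2: isolating them.* For $e=(u,v)$, let $Q_e$ project onto the orthogonal complement of $|00\rangle$ and $|b_u(0)b_v(0)\rangle$. We claim that

$$\sum_eQ_e\ge16^{-m}(1-\Pi).$$

Expand a unit vector $\psi$ with $\Pi\psi=0$ in the product basis built from $\{|0\rangle,|b_v(0)\rangle\}$. Some basis vector other than $|\mathbf 0\rangle$ and $|b\rangle$ has a coefficient of modulus at least $2^{-m}$. The labels of this vector differ across some edge $e$, so its dual vector lies in the range of $Q_e$. That dual vector has norm at most $2^m$. Hence $\|Q_e\psi\|\ge4^{-m}$, which proves the claim.

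Add the second round of gates, $\mathcal U(\xi)=\big(\prod_ee^{-i\xi Q_e}\big)\mathcal U_0$ with $0\le\xi\le\Delta$. For large $m$ these gates obey the required bound, and $\mathcal U$ still fixes both states. Its generator is

$$i(\partial_\xi\mathcal U)\mathcal U^\dagger=\sum_eQ_e+O(\Delta m^2).$$

On the range of $1-\Pi$, the analytically labeled eigenphases thus move monotonically, with speeds between $16^{-m}/2$ and $m$. Each moves by less than 1 in total. Each is therefore within $\Delta^2$ of $2\pi\mathbb Z$ on a set of $\xi$ of measure at most $4\cdot16^m\Delta^2$.

There are fewer than $2^m$ such eigenphases, and $4\cdot32^m\Delta^2<\Delta$ for large $m$. So some $\xi$ avoids all these sets. For that $\xi$, $\|(\mathcal U-1)^{-1}(1-\Pi)\|\le2\Delta^{-2}$.

*Step 3: Rabi oscillation.* Let $X$ act on the root, so that $\Pi X\Pi=\Delta(|\mathbf 0\rangle\langle b|+{\rm h.c.})$. Put $\zeta=\Delta^4$ and

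$$\mathcal W=e^{-i\zeta X}\mathcal U,\qquad\mathcal M=\Pi+i\zeta(\mathcal U-1)^{-1}(1-\Pi)X\Pi .$$

The terms linear in $\zeta$ cancel in $\mathcal W\mathcal M-\mathcal Me^{-i\zeta\Pi X\Pi}$, so this difference has norm at most $C\zeta^2/\Delta^2$. Iterating and using $\|\mathcal M-\Pi\|\le2\Delta^2$ gives

$$\|\mathcal W^n|\mathbf 0\rangle-e^{-in\zeta\Pi X\Pi}|\mathbf 0\rangle\|\le C(\Delta^2+n\Delta^6).$$

The choice $n=\lceil\pi/(2\Delta^5)\rceil$ proves (S9). ∎

### Realization near a flat band

We use trees of bounded degree, described below. Their edges split into a bounded number of classes, each consisting of disjoint edges. By the inverse function theorem, a two-qubit gate at a small distance $\theta$ from the identity is, up to a phase, a product of 15 Pauli rotations with angles $O(\theta)$. So $\mathcal W$ consists of a bounded number of layers of Pauli rotations.

Divide the period into a bounded number of equal slots of length $3\tau$. In each slot, $H_0$ runs a circuit for a time $\tau$, pauses for a time $\tau$, and then runs backwards with the opposite sign. Every slot is an echo, so $U_0(T)=I$. The perturbation acts only during the pauses.

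Each qubit of the tree occupies a corner of its own cubic cell of side $\rho=\lfloor c_1JT\rfloor\ge2$. The other sites are ancillas in the state $|0\rangle$. By taking $c_1$ small, the drive can execute a two-qubit circuit of depth $C\rho$ in time $\tau$, for any fixed $C$.

*Rotations within a cell or between adjacent cells.* Let $\sigma$ be a Pauli product on one tree qubit, or on two in adjacent cells. A Clifford circuit of depth $O(\rho)$ maps $\sigma$ to $Z$ on one of them and then copies that bit to its whole cell by CNOT gates. During the pause, a field $v\sum_{x\in\rm cell}Z_x$ acts as $v\rho^d\sigma$. This is the phase amplification familiar from metrology with GHZ states [13].

The slot therefore implements $e^{-i\theta\sigma}$ for any $|\theta|\le\epsilon\tau\rho^d$, and it restores the ancillas. Choose $m$ as the smallest power of $2^d$ with $\omega\le\epsilon\tau\rho^d$. Then $m=\Theta(1/g)$. For small $\eta$, all gates of Lemma 2 between adjacent cells can be realized with $w_e=1$.

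*Rotations between distant cells in $d=1$.* Let the tree qubits $u$ and $v$ be $r\ge2$ cells apart. Label the ancillas between them $1,\dots,a$, where $a\le r\rho$. For Pauli matrices $\sigma_u$ and $\sigma_v$, define

$$P_j=\sigma_uZ_1\cdots Z_{j-1}X_j\quad(1\le j\le a),\qquad P=P_{a+1}=\sigma_uZ_1\cdots Z_a\sigma_v .$$

These operators anticommute pairwise. Each $iP_jP_{j+1}$ is a two-site operator of range at most 2. When the ancillas are in $|0\rangle$, $P$ acts as $\sigma_u\sigma_v$.

In the Heisenberg picture, one Clifford gate turns $Z_1$ into $P_1$. Conjugation by $e^{\chi P_jP_{j+1}/2}$ then turns $P_j$ into $P_j\cos\chi+P_{j+1}\sin\chi$ and fixes the earlier $P_i$. With $\chi=1/r$, all $a$ rotations take a time $O(\rho/J)$. Depending on the sign of the last rotation, the field $Z_1$ becomes

$$A_\pm=\sqrt{1-\beta^2}\,B\pm\beta P,\qquad\beta=\sin^a(1/r)\ge(2r)^{-r\rho}.$$

Here $B$ is a real unit combination of $P_1,\dots,P_a$, so $B^2=1$ and $\{B,P\}=0$.

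Three slots now isolate $P$ exactly. Multiplying out, for small $t$ and $t'$,

$$e^{-itA_+}e^{it'A_-}e^{-itA_+}=e^{-i\theta P},\qquad\sin\theta=2\beta\sin t',$$

provided that

$$\tan t'=\frac{\sin2t}{(1-2\beta^2)\cos2t+2\beta^2}.$$

Thus $|t|,|t'|\le C|\theta|/\beta$. Give such an edge the weight $w_e=\beta/\rho$. The required pulse areas are then at most $C\eta\omega/\rho$, which is below $\epsilon\tau$ for small $\eta$. We put long edges in their own classes, so simultaneous operations use disjoint sites.

### Choice of tree

It remains to arrange that

$$\sum_e\ln(h_e/w_e)\le Cm\Phi.\tag{S10}$$

For $d\ge2$, lattice trees with $\prod_eh_e\le C^m$ go back to Bouch [14]. A simple version suffices here. Label the cells by $x\in\{0,\dots,m^{1/d}-1\}^d$. To obtain the parent of $x\ne0$, lower by one the coordinate with the fewest factors of 2. Zero counts as having infinitely many, and ties go to the lowest index.

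A path to the root can leave a dyadic cube of side $2^j$ only through its lowest corner. A path entering the cube therefore runs along one of the $d$ axes through that corner. Every vertex off these axes has all its descendants inside the cube. So at most $d\,m\,2^{-(d-1)j}$ edges have $h_e>2^{dj}$. Summing over $j\ge0$ gives $\sum_e\log_2h_e\le2d^2m$, which proves (S10).

For $d=1$, put $r=\lceil\ell^{-1}\ln g^{-1}\rceil$. If $r=1$, use a path. Then the sum in (S10) is at most $m\ln m\le Cm\Phi$.

If $r\ge2$, call every $r$th qubit a hub, starting with the root at the left end. Join each further hub to the previous hub by a long edge, and join every other qubit to its left neighbor. Short edges have $h_e<r$, and there are at most $m/r$ long edges. The sum in (S10) is at most

$$m\ln r+\frac mr\big[\ln m+\ln\rho+r\rho\ln2r\big]\le Cm\,\ell\ln2r\le Cm\Phi .$$

### The energy change

For one cluster of $m$ cells, $T\bar V$ is the sum of the generators of all the pulses in the interaction picture, and its norm is at most $C$. With the ancillas in $|0\rangle$, its expectation is that of $\omega\sum_v\hat n_v$, plus a constant, plus terms of total size at most $C\eta\omega m$.

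Fix $\eta$ small. The expectations in $|b\rangle$ and $|\mathbf 0\rangle$ then differ by at least $2\pi(1-\eta^2)-C\eta\ge\pi$. By (S9) and (S10), the cluster goes from $|\mathbf 0\rangle$ to $|b\rangle$, up to a phase and an exponentially small error, in $n\le e^{C\Phi/g}$ cycles.

Cover at least a fraction $2^{-d}$ of the lattice with identical clusters, and leave the other sites idle. Since $\epsilon T\rho^dm\le C$, the number of clusters is at least $c\,\epsilon TN$. Hence $\langle\bar V\rangle/(\epsilon N)$ changes by a positive constant. For small $g$, (S8) completes the proof of Theorem 2. ∎

## IV. Plateau of the Rydberg chain

Apply Theorem 1 on the full spin Hilbert space, with $V=w_0\sum_j\tilde\sigma^x_j$, $\epsilon=3|w_0|$ and $R=2$. Let $M_L(T)$ be the value of $M_0$ at $w_0=0$. It equals the expectation of $\bar V/(w_0L)$ in the all-down state. At fixed $T$, Eqs. (3) and (S8) give the bound of the Corollary with $M_L$ in place of $M$.

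To take $L\to\infty$, rescale time to $s=t/T$. The Dyson series for $M_L$ is then a power series in $T$. We bound its terms by an argument of Araki's type [15]. Apply (S5) $j$ times, with single sites as blocks, $\kappa=(\ln j)/8$ and $\delta=\kappa/j$. For $j\ge2$, the $j$th coefficient is at most

$$\frac1{j!}\Big(\frac{C''j}{\ln j}\Big)^j ,$$

where $C''$ depends only on $\lambda_0$ and $w_1$. Each coefficient is independent of $L$ once $L$ is large enough. Therefore $M_L$ converges to an entire function $M(T)$.

It remains to show that $M$ is not identically zero. Terms with an odd number of spin flips have zero expectation in the all-down state. To second order, the Dyson series gives

$$\langle\tilde\sigma^x_j(t)\rangle=-4\int_0^tdt'\,\lambda_1(t')\int_0^{t'}dt''\,\lambda_2(t'')+O(T^3).$$

Averaging over one period, we find

$$M(T)=\frac{13}{162}\lambda_0w_1T^2+O(T^3)\quad\text{(square pulse)},\qquad M(T)=-\frac{\lambda_0w_1}{8\pi^2}T^2+O(T^3)\quad\text{(cosine)}.$$

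The zeros of $M$ are therefore isolated, which proves the Corollary. ∎
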